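\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Nearly spanning tight paths in $(r,k)$-tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an $(r,k)$-tournament, exactly $k$ orderings of each $r$-set of vertices are edges.
We show that for any fixed $c<1$, large $(r,k)$-tournaments with $k\ge(1-c/r)r!$ have a tight path through a $1-O(r^{-1/2})$ proportion of the vertices, and the range $c<1$ cannot be extended to any $c>1$.
We also show that a spanning tight path is guaranteed for $c\le 1/e$, but not for $c>(1+\ln 2)/2$ and large $r$.
Hence the linear and the spanning path thresholds of Devine and Milans are different.
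\end{abstract}
\maketitle

\section{Introduction}

R\'edei's theorem~\cite{Redei}, that every tournament has a spanning path, is one of the oldest results on Hamiltonicity.
Recently, Devine and Milans~\cite{DM} asked how much of it survives in hypergraphs whose edges are ordered tuples.

An \emph{$r$-digraph} $G$ consists of a vertex set and a set of \emph{edges}, each of which is a sequence of $r$ distinct vertices.
It is an \emph{$(r,k)$-tournament} if every $r$-set of vertices has exactly $k$ orderings that are edges, so ordinary tournaments are the $(2,1)$-tournaments.
A \emph{tight path} is a sequence of distinct vertices in which any $r$ consecutive terms form an edge.
Let $f(n,r,k)$ be the largest $s$ such that every $n$-vertex $(r,k)$-tournament has a tight path on $s$ vertices.
Note that $f$ is non-decreasing in $k$.

For fixed $r$, Devine and Milans asked how large $k$ must be for $f(n,r,k)$ to tend to infinity, to be linear in $n$, and to equal $n$.
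They called these values the \emph{growing}, the \emph{linear} and the \emph{spanning path threshold}, and they proved the following bounds.

\begin{theorem}\cite{DM}\label{thm:DM}
There is a constant $C_0$ such that the following holds for every fixed $r\ge3$ as $n\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $k\le\big(1-\frac1r-\frac{C_0\log r}{r^2\log\log r}\big)r!$, then $f(n,r,k)=O(1)$.\label{DM:1}
\item If $k>\big(1-\frac1r\big)r!$, then $f(n,r,k)=\Omega(n)$.\label{DM:2}
\item If $k>\big(1-\frac1{4(r-1)}\big)r!$, then $f(n,r,k)=n$.\label{DM:3}
\end{enumerate}
Here the implied constants depend on $r$ and $k$.
\end{theorem}

It is therefore natural to write $k=(1-c/r)r!$.
For large $r$, Theorem~\ref{thm:DM} leaves open the range $1/4<c<1$.
There the longest guaranteed path could be anything from a tiny proportion of the vertices to all of them, and in particular the linear and the spanning thresholds could coincide.
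Our first result determines $f(n,r,k)$ in this whole range, up to a factor that tends to $1$ as $r\to\infty$.

\begin{theorem}\label{thm:main}
For every $c\in(0,1)$ there is a constant $C$ such that the following holds for all $r\ge2$ and all $n\ge n_0(c,r)$.
If $k\ge(1-c/r)r!$, then
\[
f(n,r,k)\ge\Big(1-\frac{C}{\sqrt r}\Big)n .
\]
\end{theorem}

By Theorem~\ref{thm:DM}~\ref{DM:1}, this fails for every $c>1$.
So for large $r$ the longest guaranteed path jumps at $c=1$ from bounded length to nearly spanning.
Our second result shows that it does not become spanning at that point, and that some loss linear in $n$ is unavoidable in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:construction}
For every $c>\frac{1+\ln2}{2}=0.8465\ldots$ and every sufficiently large $r$ there is an $\varepsilon>0$ such that the following holds.
If $k\le(1-c/r)r!$, then $f(n,r,k)\le(1-\varepsilon)n$ for all sufficiently large $n$.
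\end{theorem}

Thus the linear and the spanning path thresholds are different for all large $r$.
In the other direction, a short counting argument improves Theorem~\ref{thm:DM}~\ref{DM:3}.

\begin{theorem}\label{thm:spanning}
Let $n\ge r\ge2$ and $k\ge\big(1-\frac1r(1-\frac1r)^{r-1}\big)r!$.
Then $f(n,r,k)=n$.
In particular, this holds whenever $k\ge\big(1-\frac1{er}\big)r!$.
\end{theorem}

If the spanning path threshold is written as $(1-c_r/r)r!$, then Theorem~\ref{thm:DM} gives $1/4-o(1)\le c_r\le1+o(1)$, and our results give
\[
\frac1e-o(1)\le c_r\le\frac{1+\ln2}2+o(1).
\]
We do not determine the asymptotic value of $c_r$.
Also, Theorems~\ref{thm:main} and~\ref{thm:construction} concern large $r$ and say nothing about small cases such as $(3,4)$-tournaments.

\subsection{Proof ideas}
We outline the proof of Theorem~\ref{thm:main}.
The obstacle is that, for $c$ close to $1$, the ordered $(r-1)$-tuples may fall into many classes with no tight paths between them.
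We show that a single class already carries a nearly spanning path.
There are three ingredients.

\begin{itemize}
\item Linking lemma: after discarding few short cycles, the $(r-1)$-tuples split into classes such that each remaining cycle stays in one class, and any two disjoint tuples of a class are joined by many short paths.
\item Covering lemma: each class either gives a nearly spanning path, or has a weight function on the vertices for which almost all of its cycles are unusually heavy.
\item Large class lemma: for every nearly uniform distribution on the vertices, a random sequence of length slightly more than $r$ is a cycle of one particular class with probability bounded below in terms of $c$ only.
\end{itemize}

If every class had such a weight function, then we could make any one class unlikely by biasing the distribution against its weights.
Brouwer's fixed point theorem lets us do this for all classes at once, which contradicts the third lemma.

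The first two lemmas use known techniques.
Reservoirs and greedy path covers of dense boxes go back to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.
We discard tuples of low degree and connect only those that survive, as Gan and Han~\cite{GH} do for quasirandom $3$-graphs.

\section{Tools}

From now on, paths and cycles are tight.
Let $G$ be an $r$-digraph on a set $V$ of $n$ vertices.
A \emph{state} is a sequence of $r-1$ distinct vertices.
For $\ell\ge r$, an \emph{$\ell$-cycle} is a sequence $z=(z_1,\dots,z_\ell)$ of distinct vertices all of whose $\ell$ cyclic intervals of length $r$ are edges.
We count cycles as elements of $V^\ell$, so rotations are not identified.
The \emph{states of $z$} are its $\ell$ cyclic intervals of length $r-1$.

For disjoint states $S$ and $S'$, a \emph{path from $S$ to $S'$} is a path that begins with $S$ and ends with $S'$, and its other vertices are called \emph{inner}.
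A set $K$ of states is \emph{$(\zeta,M)$-linked} if for all disjoint $S,S'\in K$ and all $Y\subseteq V$ with $|Y|\le\zeta n$, there is a path from $S$ to $S'$ with at least $1$ and at most $M$ inner vertices, none of which lies in $Y$.

We begin with the linking lemma.

\begin{lemma}\label{lem:link}
For all $\ell\ge r\ge2$ and $\xi\in(0,1)$ there are $\zeta>0$ and $M$ such that the following holds for large $n$.
Every $n$-vertex $r$-digraph has pairwise disjoint sets of states $K_1,\dots,K_T$ and sets of $\ell$-cycles $\C_1,\dots,\C_T$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item For each $a\in[T]$, all states of all cycles in $\C_a$ belong to $K_a$.\label{L1}
\item All but at most $\xi n^\ell$ of the $\ell$-cycles belong to $\C_1\cup\dots\cup\C_T$.\label{L2}
\item Each $K_a$ is $(\zeta,M)$-linked.\label{L3}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N=n^{r-1}$ and
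\[
\alpha=\frac13\Big(\frac{\xi}{4\ell}\Big)^{r-1},\qquad
\delta=\frac{\alpha\xi}{4\ell},\qquad
\zeta=\frac\delta2,\qquad
M=\lceil1/\delta\rceil+r-1 .
\]
Start with the family $\C$ of all $\ell$-cycles and with one class consisting of all states.
Apply the following operations for as long as possible.
\begin{enumerate}[label=(\alph*)]
\item If a state in some class occurs in fewer than $\frac\xi2n^{\ell-r+1}$ members of $\C$, delete these members from $\C$ and delete the state from its class.\label{op:a}
\item If a class has a partition into sets $A$ and $B$ of size at least $\alpha N$ such that fewer than $\frac{\alpha\xi}2n^\ell$ members of $\C$ have states in both, delete these members and replace the class by $A$ and $B$.\label{op:b}
\end{enumerate}
At all times, each member of $\C$ has all its states in one class.
Operation~\ref{op:a} is applied at most $N$ times.
The final classes, taken at the moments of their creation, are pairwise disjoint and have size at least $\alpha N$, so~\ref{op:b} is applied at most $1/\alpha$ times.
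Hence at most $\xi n^\ell$ cycles are deleted.
Let $K_1,\dots,K_T$ be the non-empty final classes, and let $\C_a$ consist of the surviving cycles with states in $K_a$.
Then \ref{L1} and~\ref{L2} hold.

To prove~\ref{L3}, fix a class $K$.
A given edge is a cyclic interval of at most $\ell n^{\ell-r}$ cycles.
Since~\ref{op:a} does not apply, every $X\in K$ therefore has at least $\xi n/(2\ell)$ vertices $v$ such that $Xv$ is an edge whose last $r-1$ terms form a state in $K$.
The same holds for extensions to the left.

Let $S,S'\in K$ be disjoint and let $|Y|\le\zeta n$.
Define
\[
R_0=\{X\in K: SX\text{ is a path}\},\qquad L=\{X\in K: XS'\text{ is a path}\}.
\]
Extending one vertex at a time gives $|R_0|,|L|\ge(\xi n/(4\ell))^{r-1}=3\alpha N$.
Given $R_i$, obtain $R_{i+1}$ by adding every $X\in K$ for which there are at least $\delta n$ vertices $v$ such that $vX$ is an edge whose first $r-1$ terms form a state in $R_i$.

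Suppose that $|K\setminus R_i|\ge\alpha N$.
Since~\ref{op:b} does not apply, at least $\frac{\alpha\xi}2n^\ell=2\delta\ell n^\ell$ cycles have states in both $R_i$ and $K\setminus R_i$.
In each of them some state in $R_i$ is directly followed by a state in $K\setminus R_i$.
So at least $2\delta n^r$ edges begin with a state in $R_i$ and end with a state in $K\setminus R_i$.
At most $\delta n^r$ of these end with a state outside $R_{i+1}$, and thus $|R_{i+1}\setminus R_i|\ge\delta N$.
It follows that $R:=R_{\lceil1/\delta\rceil}$ satisfies $|K\setminus R|<\alpha N$, and so $|L\cap R|\ge2\alpha N$.

At most $r(\zeta n+r)n^{r-2}<\alpha N$ states meet $Y\cup S$, so we may choose $X\in L\cap R$ disjoint from $Y\cup S$.
We extend the path $XS'$ to the left.
If its first state lies in $R_i\setminus R_{i-1}$ with $i\ge1$, then at least $\delta n$ vertices can be prepended so that the new first state lies in $R_{i-1}$.
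As $\delta n>\zeta n+M+2r$, we can choose one that avoids $Y\cup S$ and the current path.
After at most $\lceil1/\delta\rceil$ steps the first state lies in $R_0$, and we prepend $S$.
This gives the required path.
\end{proof}

Next we need the weak hypergraph regularity lemma (see Chung~\cite{Chung}) for ordered tuples.
We include the usual short proof.
Let $\C\subseteq V^\ell$.
The \emph{density} of a product set $U\subseteq V^\ell$ is $d(U)=|\C\cap U|/|U|$.
Given a partition of $V$, a \emph{box} is a product $B=V_{i_1}\times\dots\times V_{i_\ell}$ of parts, not necessarily distinct.
It is \emph{$\varepsilon$-regular} if $d(U_1\times\dots\times U_\ell)\ge d(B)-\varepsilon$ whenever $U_j\subseteq V_{i_j}$ and $|U_j|\ge\varepsilon|V_{i_j}|$ for all $j$.

\begin{lemma}\label{lem:reg}
For all $\ell$ and $\varepsilon>0$ there is a $\tau$ such that the following holds for every finite $V$ and every $\C\subseteq V^\ell$.
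There is a partition of $V$ into at most $\tau$ parts for which the boxes that are not $\varepsilon$-regular contain at most $\varepsilon|V|^\ell$ tuples in total.
\end{lemma}

\begin{proof}
Start with the trivial partition, and consider the index $\sum_B|B|\,d(B)^2/|V|^\ell\in[0,1]$.
If the conclusion fails, choose a violating product set in each irregular box and refine the partition by all factors of all these sets.
In an irregular box $B$, the chosen set is a union of new boxes, contains at least $\varepsilon^\ell|B|$ tuples and has density below $d(B)-\varepsilon$.
By the Cauchy--Schwarz inequality, the index increases by at least $\varepsilon^{\ell+3}$.
So the process stops after at most $\varepsilon^{-\ell-3}$ steps, with a bounded number of parts.
\end{proof}

We can now prove the covering lemma.

\begin{lemma}\label{lem:cover}
Let $\ell\ge r\ge2$, $0<\xi\le\eta<1/2$, $\zeta>0$ and $M$ be fixed, and let $n$ be large.
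Let $K$ be a $(\zeta,M)$-linked set of states in an $n$-vertex $r$-digraph $G$, and let $\C$ be a set of $\ell$-cycles all of whose states are in $K$.
Then at least one of the following holds.
\begin{enumerate}[label=(\arabic*)]
\item $G$ has a path on at least $(1-2\eta)n$ vertices.\label{C1}
\item There is a function $w:V\to[0,\infty)$ with $\sum_vw(v)\le(1-\eta)n$ such that $w(z_1)+\dots+w(z_\ell)\ge\ell$ for all but at most $\xi n^\ell$ cycles $z\in\C$.\label{C2}
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:reg} to $\C$ with $\varepsilon=\xi/4$, and let $V_1,V_2,\dots$ be the parts.
Call a box \emph{good} if it is $\varepsilon$-regular, has density at least $2\varepsilon$, and all its factors have size at least $n^{2/3}$.
At most $(3\varepsilon+o(1))n^\ell\le\xi n^\ell$ members of $\C$ lie outside the good boxes.

Let $m_i(B)$ be the number of factors of $B$ that equal $V_i$.
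Consider the linear program with a variable $x_B\ge0$ for each good box $B$:
\[
\text{maximise }\ \ell\sum_Bx_B\quad\text{subject to}\quad\sum_Bm_i(B)x_B\le|V_i|\ \text{ for all }i .
\]
Its dual is to minimise $\sum_iw_i|V_i|$ over $w_i\ge0$, subject to $\sum_im_i(B)w_i\ge\ell$ for all good $B$.
If the optimum is at most $(1-\eta)n$, then~\ref{C2} holds with $w(v)=w_i$ for $v\in V_i$.
So suppose that $(x_B)$ is feasible and has value more than $(1-\eta)n$.

We first choose a reservoir.
For disjoint $S,S'\in K$, repeated use of linkedness gives at least $\zeta n/M$ paths from $S$ to $S'$ whose sets of inner vertices are pairwise disjoint and have size at most $M$.
Put each vertex into a set $W$ independently with probability $\varepsilon$.
By Chernoff's inequality and the union bound, we can choose $W$ so that $|W\cap V_i|\le2\varepsilon|V_i|$ whenever $|V_i|\ge n^{2/3}$, and so that for all disjoint $S,S'\in K$ at least $n^{2/3}$ of the above paths have all their inner vertices in $W$.

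Let $m=\lfloor\sqrt n\rfloor$.
For each good box $B$ we greedily find $\lfloor(1-3\varepsilon)x_B/m\rfloor$ paths in $V\setminus W$, all of them pairwise disjoint.
Each path for $B$ will have $\ell m$ vertices, of which $m_i(B)m$ lie in $V_i$, and its first and last states will lie in $K$.
In total these paths use at most $(1-3\varepsilon)|V_i|$ vertices of $V_i$.
So when we look for a new path for $B=V_{i_1}\times\dots\times V_{i_\ell}$, the set $U_j$ of unused vertices of $V_{i_j}\setminus W$ has size at least $\varepsilon|V_{i_j}|$.
Hence $U=U_1\times\dots\times U_\ell$ contains at least $\varepsilon|U|$ members of $\C$.

A \emph{$j$-line} is a maximal set of tuples in $U$ that agree outside coordinate $j$.
As long as some $j$-line contains at least one but fewer than $\varepsilon|U_j|/\ell$ remaining members of $\C\cap U$, delete them.
Fewer than $\varepsilon|U|$ members are deleted, so some member $z$ survives.
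Every $j$-line through a survivor contains at least $\varepsilon^2n^{2/3}/\ell>\ell m$ survivors.
Starting from $z$, replace the coordinates $1,2,\dots,\ell,1,2,\dots$ in turn, each time by a vertex not seen before and so that the current tuple is a survivor.
List the vertices in order of appearance, beginning with $z_1,\dots,z_\ell$, and stop after $\ell m$ vertices.
Any $\ell$ consecutive terms of the list form a rotation of a member of $\C$.
So the list is a path as required.

We obtain at most $\sqrt n$ paths, and they cover at least $(1-3\varepsilon)(1-\eta)n-\tau^\ell\ell m\ge(1-2\eta)n$ vertices.
Order them arbitrarily, and join the last state of each to the first state of the next through $W$.
The joins use at most $M\sqrt n<n^{2/3}$ inner vertices in total, so they can be chosen disjoint.
This proves~\ref{C1}.
\end{proof}

The last lemma rests on the following special case of Finner's generalisation of H\"older's inequality.

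\begin{lemma}\cite{Finner}\label{lem:finner}
Let $X_1,\dots,X_\ell$ be independent random variables, and let $E_1,\dots,E_\ell$ be events such that $E_i$ is determined by $(X_j)_{j\in I_i}$.
If every $j$ lies in at most $D$ of the sets $I_i$, then $\Pro(E_1\cap\dots\cap E_\ell)\le\prod_i\Pro(E_i)^{1/D}$.
\end{lemma}

Given $c\in(0,1)$ and $r\ge2$, we set
\begin{equation}\label{eq:constants}
\gamma=1-c,\qquad \ell=\Big\lfloor\Big(1+\frac\gamma2\Big)r\Big\rfloor,\qquad p=\frac12\Big(\frac\gamma4\Big)^{3/\gamma}.
\end{equation}
It is important that $p$ does not depend on $r$.
For a probability distribution $\mu$ on $V$, we write $\mu^j$ for the product distribution on $V^j$.

\begin{lemma}\label{lem:large}
Let $\gamma,\ell,p$ be as in~\eqref{eq:constants}, let $0<\xi\le2^{-\ell-2}p$, and let $n$ be large.
Let $G$ be an $n$-vertex $(r,k)$-tournament with $k\ge(1-c/r)r!$, and let $K_a$ and $\C_a$, $a\in[T]$, be given by Lemma~\ref{lem:link}.
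If $\mu$ is a probability distribution on $V$ with $\mu(v)\le2/n$ for all $v$, then $\mu^\ell(\C_a)\ge2p$ for some $a\in[T]$.
\end{lemma}

\begin{proof}
Let $z$ have distribution $\mu^\ell$, and put $q_a=\Pro(z\in\C_a)$.
The probability that $z$ has a repeated term is at most $\ell^2/n$.
Given that its terms are distinct, each cyclic interval of length $r$ is a uniformly random ordering of its vertex set, and so is a non-edge with probability at most $c/r$.
We have $\ell c/r\le(1+\gamma/2)(1-\gamma)\le1-\gamma/2$.
The cycles that lie in no $\C_a$ have total probability at most $2^\ell\xi\le p/4\le\gamma/32$.
Therefore
\[
\sum_aq_a\ge\frac\gamma2-\frac{\ell^2}n-\frac\gamma{32}\ge\frac\gamma4 .
\]

Let $\theta=(r-1)/\ell$.
If $z\in\C_a$, then all $\ell$ cyclic intervals of length $r-1$ lie in $K_a$.
Each coordinate belongs to exactly $r-1$ of these intervals, so Lemma~\ref{lem:finner} gives $q_a^{\theta}\le\mu^{r-1}(K_a)$.
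The sets $K_a$ are disjoint, and hence
\[
\frac\gamma4\le\sum_aq_a^{1-\theta}q_a^{\theta}\le\Big(\max_aq_a\Big)^{1-\theta}.
\]
Since $\ell-r+1\ge\gamma r/2$ and $\ell\le3r/2$, we have $1-\theta\ge\gamma/3$.
Thus $\max_aq_a\ge(\gamma/4)^{3/\gamma}=2p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The plan is as follows.
If there is no long path, then every class has a weight function as in Lemma~\ref{lem:cover}.
We bias the uniform distribution on $V$ against these weights, with a separate strength for each class.
Full strength makes a class unlikely.
At a fixed point only the likely classes receive any bias, and there are at most $1/p$ of those, so the distribution stays nearly uniform and Lemma~\ref{lem:large} applies.

Given $c\in(0,1)$ and $r\ge2$, let $\gamma,\ell,p$ be as in~\eqref{eq:constants}, and put
\[
C=4\sqrt{\frac{\ln(2/p)}p},\qquad \eta=\frac{C}{2\sqrt r},\qquad \lambda=\frac{p\eta}2,\qquad \xi=\min\{\eta,2^{-\ell-2}p\}.
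\]
Note that $C$ depends only on $c$.
We may assume that $\eta<1/2$, as otherwise there is nothing to prove.
Let $n$ be large and let $G$ be an $n$-vertex $(r,k)$-tournament on $V$ with $k\ge(1-c/r)r!$.
Suppose for a contradiction that $G$ has no path on at least $(1-2\eta)n$ vertices.

\medskip\noindent\textbf{Find the classes and their weights.}
Let $K_a$ and $\C_a$, $a\in[T]$, be given by Lemma~\ref{lem:link}.
By Lemma~\ref{lem:cover}, for each $a$ there is a function $w_a:V\to[0,\infty)$ with average at most $1-\eta$ such that all but at most $\xi n^\ell$ cycles $z\in\C_a$ satisfy $\sum_jw_a(z_j)\ge\ell$.

\medskip\noindent\textbf{Bias the uniform distribution.}
Let $\Sigma$ be the set of all $s\in[0,1]^T$ with $\sum_as_a\le1/p$.
For $s\in\Sigma$, define
\[
Z_s=\frac1n\sum_{v\in V}\exp\Big(-\lambda\sum_as_aw_a(v)\Big),\qquad
\mu_s(v)=\frac1{nZ_s}\exp\Big(-\lambda\sum_as_aw_a(v)\Big).
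\]
Then $\mu_s$ is a probability distribution on $V$.
Jensen's inequality gives $Z_s\ge e^{-\lambda/p}=e^{-\eta/2}$, so
\begin{equation}\label{eq:density}
\mu_s(v)\le\frac{e^{\eta/2}}n\le\frac2n\qquad\text{for all }v\in V .
\end{equation}
We claim that
\begin{equation}\label{eq:suppress}
\mu_s^\ell(\C_a)<p\qquad\text{whenever }s\in\Sigma\text{ and }s_a=1 .
\end{equation}
To see this, let $s'\in\Sigma$ be obtained from $s$ by changing $s_a$ to $0$.
By~\eqref{eq:density}, the mean of $w_a$ under $\mu_{s'}$ is at most $e^{\eta/2}(1-\eta)\le e^{\eta/2}(1-\eta/2)^2\le1-\eta/2$.
By Jensen's inequality again,
\[
\Ex_{\mu_s}e^{\lambda w_a}=\frac{Z_{s'}}{Z_s}=\Big(\Ex_{\mu_{s'}}e^{-\lambda w_a}\Big)^{-1}\le e^{\lambda(1-\eta/2)} .
\]
So if $z$ has distribution $\mu_s^\ell$, then Markov's inequality gives
\[
\Pro\Big(\sum_jw_a(z_j)\ge\ell\Big)\le e^{-\lambda\ell\eta/2}\le e^{-p\eta^2r/4}=\frac p2 .
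\]
By~\eqref{eq:density}, the exceptional cycles of $\C_a$ have total probability at most $2^\ell\xi\le p/4$.
This proves~\eqref{eq:suppress}.

\medskip\noindent\textbf{Take a fixed point.}
For $s\in[0,1]^T$, let
\[
\bar s=\frac{s}{\max\{1,\;p\sum_as_a\}}\in\Sigma,\qquad q_a(s)=\mu_{\bar s}^\ell(\C_a).
\]
Define a continuous map $\varphi:[0,1]^T\to[0,1]^T$ by
\[
\varphi_a(s)=\min\big\{1,\max\{0,\;s_a+q_a(s)-p\}\big\}.
\]
By Brouwer's theorem, $\varphi$ has a fixed point $s$.
If $s_a>0$, then $q_a(s)\ge p$.
The families $\C_a$ are disjoint, so $\sum_aq_a(s)\le1$, and at most $1/p$ coordinates of $s$ are positive.
Hence $s\in\Sigma$ and $\bar s=s$.

By~\eqref{eq:density} and Lemma~\ref{lem:large}, some $a$ has $q_a(s)\ge2p$.
For this $a$, the equation $\varphi_a(s)=s_a$ forces $s_a=1$.
This contradicts~\eqref{eq:suppress}, and Theorem~\ref{thm:main} follows.\qed

\section{Proofs of Theorems~\ref{thm:construction} and~\ref{thm:spanning}}

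The construction for Theorem~\ref{thm:construction} has a small set of special vertices, and it marks certain rare order patterns.
Three rules will ensure the following.
Once a mark appears on a path, marks keep appearing until the path ends.
A long stretch of ordinary vertices eventually has no marks.
A path without marks has only boundedly many special vertices.

Two of the rules stop long paths by means of a label that takes finitely many values and must change monotonically, as in the construction for Theorem~\ref{thm:DM}~\ref{DM:1} in~\cite{DM}.
Selecting the extreme random label in a sliding window is the winnowing method of~\cite{SWA}.
The cost $(\ln2)/2$ of the remaining rule also appears in the bisection of de Bruijn graphs in~\cite{FMMT}.

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Let $r$ be large, and let $u$ be the least integer with $u!\ge r^7$.
Put
\[
t=2u=O(\log r),\qquad m=r-t+1,\qquad \rho=\frac{\ln2}r,\qquad H=t!,\qquad R=r(H+1).
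\]
The vertex set is $[n]$.
The smallest $\lfloor n/(2R)\rfloor$ vertices are \emph{special}, and the others are \emph{ordinary}.

\medskip\noindent\textbf{Define the non-edges.}
The \emph{pattern} of a sequence of $t$ distinct integers is the permutation of $[t]$ with the same relative order.
Let $h$ and $g$ be two functions from the permutations of $[t]$ to $[0,1]$, to be chosen below.
For a sequence $x_1,x_2,\dots$ of distinct vertices and a position $i\ge t$, let $h_i$ and $g_i$ be the values of $h$ and $g$ at the pattern of $(x_{i-t+1},\dots,x_i)$.
Call position $i$ \emph{marked} if $h_i\ge1-\rho$, and \emph{special} if $x_i$ is special.
A sequence $(x_1,\dots,x_r)$ is \emph{forbidden} if at least one of the following holds.
\begin{enumerate}[label=(F\arabic*)]
\item Position $t$ is the only marked position in $[t,r]$.\label{F1}
\item All of $x_1,\dots,x_r$ are ordinary, position $r$ is marked, and $h_r\ge h_i$ for all $i\in[t,r]$.\label{F2}
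\item The vertex $x_r$ is special, no position in $[t,r-1]$ is marked, and $g_r\ge g_i$ for all special positions $i\in[t,r]$.\label{F3}
\end{enumerate}
The special vertices are the smallest ones.
So the proportion of forbidden orderings of an $r$-set depends only on $h$, $g$ and the number $j$ of special vertices in the set.
Denote this proportion by $\phi_j$.

\medskip\noindent\textbf{Choose the labels.}
Let all values of $h$ and $g$ be independent and uniform in $[0,1]$.
Let $x$ be a uniformly random ordering of an $r$-set with $j$ special vertices.

We first show that two given positions $i<i+d$ in $[t,r]$ have the same pattern with probability at most $1/u!$.
Let $y_1,\dots,y_{t+d}$ be the terms of $x$ involved, and suppose that $(y_1,\dots,y_t)$ and $(y_{1+d},\dots,y_{t+d})$ have the same pattern.
Let $q$ be the least integer with $qd\ge u$.
For $0\le s<q$ we have $sd+u\le t$, so the blocks of length $u$ that start at $y_{1+sd}$ and at $y_{1+(s+1)d}$ have the same relative order.
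Hence so do the blocks that start at $y_1$ and at $y_{1+qd}$.
These two blocks are disjoint, so this has probability $1/u!$.
Thus the $m$ patterns of $x$ are distinct with probability at least $1-r^2/u!\ge1-r^{-5}$.

Fix an ordering $x$ whose patterns are distinct.
Then the numbers $h_i$ and $g_i$, $i\in[t,r]$, are independent and uniform.
So \ref{F1} has probability $\rho(1-\rho)^{m-1}$.
If $j=0$, then \ref{F2} has probability $(1-(1-\rho)^m)/m$, and \ref{F3} is impossible.
If $j\ge1$, then \ref{F2} is impossible, and \ref{F3} has probability $(1-\rho)^{m-1}\psi(x)$.
Here $\psi(x)=0$ if $x_r$ is ordinary, and otherwise $\psi(x)$ is the reciprocal of the number of special positions in $[t,r]$.
By symmetry among these $m$ positions, the average of $\psi$ over all orderings is at most $1/m$.
Since $(1-\rho)^m=1/2+o(1)$ and $m=(1-o(1))r$, we obtain, uniformly in $j$,
\[
\Ex\phi_j\le r^{-5}+\frac{\ln2+o(1)}{2r}+\frac{1+o(1)}{2r}=\Big(\frac{1+\ln2}2+o(1)\Big)\frac1r .
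\]

If two orderings have no pattern in common, then the events that they are forbidden are independent.
Two independent random orderings have a pattern in common with probability at most $r^2/t!\le r^{-5}$.
So $\phi_j$ has variance at most $r^{-5}$, and Chebyshev's inequality gives $\Pro(\phi_j>\Ex\phi_j+r^{-3/2})\le r^{-2}$.
There are only $r+1$ values of $j$.
Hence for large $r$ we can fix $h$ and $g$ so that $\phi_j\le c/r$ for all $j$.
As $k\le(1-c/r)r!$, we can choose $k$ orderings of each $r$-set that are not forbidden.
Let $G$ be the resulting $(r,k)$-tournament.

\medskip\noindent\textbf{Bound the length of a path.}
Let $P=v_1\dots v_L$ be a path in $G$.
If $P$ has no $R$ consecutive ordinary vertices, then $L\le R(\lfloor n/(2R)\rfloor+1)\le n/2+R$.
So suppose that $v_a,\dots,v_b$ is a maximal run of ordinary vertices with $b-a+1\ge R$.

We first show that no position in $[a+rH,b]$ is marked.
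If $i\in[a+r-1,b]$ is marked, then the edge ending at $v_i$ does not satisfy~\ref{F2}.
So there is a position $i'\in[i-r+1,i-1]$ with $h_{i'}>h_i$, and $i'$ is marked as well.
Starting from a marked position in $[a+rH,b]$, we could take $H$ such steps.
This would give $H+1$ distinct values of $h$, which is impossible.

Next we show that no position up to $b$ is marked.
Otherwise let $i\le b$ be the last one.
Then $i<a+rH$, and so $r\le i+m-1\le b$.
The edge ending at $v_{i+m-1}$ then satisfies~\ref{F1}, a contradiction.

If $b<L$, then the edge ending at $v_{b+1}$ has $v_{b+1}$ as its only special vertex, and it satisfies~\ref{F3}.
So $b=L$, and $P$ has no marked position at all.
Now let $i\ge r$ be a special position.
The edge ending at $v_i$ does not satisfy~\ref{F3}, so there is a special position $i'\in[i-r+1,i-1]$ with $g_{i'}>g_i$.
Since $g$ takes at most $H$ values, it follows as before that no position $i\ge rH$ is special.
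Therefore $L\le n-\lfloor n/(2R)\rfloor+rH$.

In both cases $L\le(1-\frac1{3R})n$ for large $n$, so we may take $\varepsilon=1/(3R)$.
\end{proof}

Finally, we prove Theorem~\ref{thm:spanning}.
The argument is an induction on ratios of the kind used by Rosenfeld~\cite{Rosenfeld}, and the constant is the one familiar from Shearer's work~\cite{Shearer} on the local lemma.

\begin{proof}[Proof of Theorem~\ref{thm:spanning}]
Let $G$ be an $n$-vertex $(r,k)$-tournament.
Put $x=1-1/r$ and $\beta=1-k/r!$, so that $\beta\le x^{r-1}/r$.
Let $v_1,\dots,v_n$ be a uniformly random ordering of $V(G)$, and let $F_i$ be the probability that $v_1\dots v_i$ is a path.
Thus $F_i=1$ for $0\le i<r$.
We show by induction that $F_i\ge xF_{i-1}$ for all $i\in[n]$.

This is clear for $i<r$, so let $i\ge r$.
If $v_1\dots v_{i-1}$ is a path but $v_1\dots v_i$ is not, then $v_1\dots v_{i-r}$ is a path and $(v_{i-r+1},\dots,v_i)$ is a non-edge.
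Given $v_1,\dots,v_{i-r}$ and the set $\{v_{i-r+1},\dots,v_i\}$, the latter event has probability $\beta$.
By induction $F_{i-1}\ge x^{r-1}F_{i-r}$, and so
\[
F_i\ge F_{i-1}-\beta F_{i-r}\ge\big(1-\beta x^{1-r}\big)F_{i-1}\ge xF_{i-1}.
\]
Hence $F_n>0$, and $G$ has a spanning path.
The last assertion of the theorem holds because $(1-1/r)^{r-1}>1/e$.
\end{proof}

\end{document}
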